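# From expander topological minors to induced expanders in one step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louf and Skerman proved that if a graph has an expander as a topological minor on a constant fraction of its edges, then it has an induced expander on almost as many edges. We give a short, self-contained proof. We take a vertex set maximising one explicit function, and its size and its expansion each follow from one line of inequalities. The resulting expansion constant is optimal up to a factor of 2, and the set can be found by a single minimum cut computation.

## 1. Introduction

Graphs are finite and may have loops and multiple edges. A loop contributes 2 to the degree of its vertex. For disjoint vertex sets $X,Y$ of a graph $G$, we write

- $\operatorname{vol}_G(X)$ for the sum of the degrees in $X$;
- $e_G(X)$ for the number of edges inside $X$, and $e_G(X,Y)$ for the number between $X$ and $Y$;
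- $\partial_G(X)$ for the number of edges with exactly one end in $X$.

The number of edges of $G$ is $e(G)$. We call $G$ a *$\kappa$-expander* if
$$\partial_G(X)\ \ge\ \kappa\min\{\operatorname{vol}_G(X),\ \operatorname{vol}_G(V(G)\setminus X)\}\qquad\text{for all }X\subseteq V(G).$$
Isolated vertices affect neither this condition nor the number of edges, so they may be discarded from any expander we find.

A *topological minor* of $G$ is obtained by deleting vertices and edges and smoothing vertices of degree 2. To smooth such a vertex, which must not carry a loop, one replaces it and its two edges by a single edge.

**Theorem 1** (Louf and Skerman [7, Theorem 1]). *For all $\kappa>0$ and $0<\alpha'<\alpha$ there is $\kappa'>0$ with the following property. If a graph $G$ has a topological minor $H$ that is a $\kappa$-expander with $e(H)\ge\alpha e(G)$, then $G$ has an induced subgraph $H^*$ that is a $\kappa'$-expander with $e(H^*)\ge\alpha' e(G)$.*

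### Previous work

The only proof of Theorem 1 that I know of is the original one. It passes from a topological minor to a subgraph, and then from a subgraph to an induced subgraph. Each stage has its own iterative deletion process and its own amortised analysis. In the arXiv version, this takes one auxiliary theorem, four propositions and six lemmas. Following the constants there gives $\kappa'$ of order $\kappa^6(\alpha-\alpha')^3$ for fixed $\alpha<1$.

Other criteria for containing a large induced expander are due to Krivelevich [3] (local sparsity), Louf, McDiarmid and Skerman [6] (modularity), and Lions and Louf [5] (few vertices in poorly expanding sets).

### What is new

We prove the following explicit form of Theorem 1. The proof has no iteration or case analysis, and it uses no auxiliary lemma or outside result.

**Theorem 2.** *Let $0<\kappa\le1$ and $0<\varepsilon<1$. If a $\kappa$-expander $H$ is a topological minor of $G$, then $G$ has an induced subgraph that is a $\frac{\kappa\varepsilon}{2}$-expander and has at least*
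$$\frac{e(H)-\varepsilon\, e(G)}{1-\varepsilon}$$
*edges.*

*Theorem 2 implies Theorem 1.* If $e(G)=0$, take $H^*=H$. Otherwise $\alpha\le 1$, since $e(H)\le e(G)$. We may assume $\kappa\le1$ by decreasing it. Theorem 2 with $\varepsilon=\alpha-\alpha'$ then gives Theorem 1 with $\kappa'=\kappa(\alpha-\alpha')/2$. ∎

Section 2 is the whole proof of Theorem 2. Section 3 gives by-products and a matching example, none of which is needed for Theorem 1.

### Credit for the method

The idea of extracting an induced expander by a flow or minimum cut comes from the *trimming* step of Saranurak and Wang [8]. See [4, Section 8.2] for a version using a single cut, and [1] for general vertex weights. Objectives that balance a cut against vertex weights also appear in the cut-improvement algorithm of Andersen and Lang [2].

In those trimming results, the hypothesis and the conclusion measure expansion with the same vertex weights. In Theorem 1 the hypothesis concerns degrees in $H$ and the conclusion concerns degrees in an induced subgraph of $G$, and at a given vertex these can be very different. Our observation is that putting the degrees of both $H$ and $G$ into one objective, with opposite signs, handles long subdivided edges and unwanted extra edges at the same time.

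## 2. Proof of Theorem 2

Let $V=V(G)$, so that $V(H)\subseteq V$. Notation without a subscript refers to $G$. For $X\subseteq V$, put $w(X)=\operatorname{vol}_H(X\cap V(H))$.

Undoing the smoothings turns the edges of $H$ into pairwise edge-disjoint paths of $G$ with the same ends (cycles, in the case of loops). This has two consequences.

**(A)** *Every $X\subseteq V$ satisfies $w(X)\le\operatorname{vol}(X)$.* Indeed, distinct edge-ends of $H$ at a vertex give distinct edge-ends of $G$ at that vertex.

**(B)** *Of any two disjoint subsets of $V$, at least one, say $X$, satisfies $w(X)\le\partial(X)/\kappa$.* Indeed, let $X$ be the one with the smaller value of $w$, so that $w(X)\le w(V\setminus X)$. As $H$ is a $\kappa$-expander, at least $\kappa w(X)$ edges of $H$ leave $X$. The path of each of them contains an edge of $G$ leaving $X$.

Choose $S\subseteq V$ to maximise
$$\boxed{\ \Phi(S)=w(S)-\varepsilon\operatorname{vol}(S)-\frac{\partial(S)}{\kappa}\ }$$
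We show that $G[S]$ is the required subgraph.

**Size.** Compare $S$ with $V$. By (A) and $1/\kappa\ge1-\varepsilon$,
$$w(V)-2\varepsilon\, e(G)=\Phi(V)\le\Phi(S)\le(1-\varepsilon)\bigl(\operatorname{vol}(S)-\partial(S)\bigr)=2(1-\varepsilon)\,e(S).\tag{1}$$
Since $w(V)=2e(H)$, this is the claimed bound.

**Expansion.** Split $S$ into any two parts $X$ and $Y$. By (B) we can name them so that $w(X)\le\partial(X)/\kappa$. Compare $S$ with $Y$. The inequality $\Phi(Y)\le\Phi(S)$ rearranges to the first step of
$$\varepsilon\operatorname{vol}(X)\ \le\ w(X)+\frac{\partial(Y)-\partial(S)}{\kappa}\ \le\ \frac{\partial(X)+\partial(Y)-\partial(S)}{\kappa}\ =\ \frac{2e(X,Y)}{\kappa}.\tag{2}$$
Hence $e(X,Y)\ge\frac{\kappa\varepsilon}{2}\operatorname{vol}(X)\ge\frac{\kappa\varepsilon}{2}\operatorname{vol}_{G[S]}(X)$, so $G[S]$ is a $\frac{\kappa\varepsilon}{2}$-expander. ∎

## 3. Complements

### 3.1 The construction is one minimum cut

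The proof in [7] is constructive, but it repeatedly asks for a poorly expanding set. Ours needs only one minimum $s$–$t$ cut, so it runs in polynomial time.

Give each edge of $G$ capacity $1/\kappa$. Add a source $s$ and a sink $t$. Join each $v\in V$ to $s$ with capacity $w(\{v\})$, and to $t$ with capacity $\varepsilon\deg_G(v)$. The cut with source side $\{s\}\cup S$ has capacity
$$w(V\setminus S)+\varepsilon\operatorname{vol}(S)+\partial(S)/\kappa=w(V)-\Phi(S),$$
so a minimum cut maximises $\Phi$. The algorithm needs the vertices of $H$ and their degrees, but not the paths.

### 3.2 Immersions, and large subgraphs of expanders

We used only that the edges of $H$ are represented by edge-disjoint paths and cycles. Thus Theorems 1 and 2 also hold when $H$ is merely *immersed* in $G$, that is, when these paths and cycles may share vertices freely.

More generally, (1) and (2) hold for any additive real-valued function $w$ satisfying (A) and (B), even one taking negative values. This recovers the second theorem of [7], which is closely related to expander pruning [8]. The arXiv version of [7] states it with $6d/\kappa$ in place of $3d/\kappa$.

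**Corollary 3.** *Let $F$ be a $\kappa$-expander with $0<\kappa\le1$, and let $G$ be a subgraph of $F$ with $e(F)-d$ edges. Then $G$ has an induced subgraph that is a $\frac\kappa3$-expander with at least $e(F)-3d/\kappa$ edges.*

*Proof.* Add the missing vertices of $F$ to $G$ as isolated vertices, to be discarded at the end. Put
$$r(X)=\operatorname{vol}_F(X)-\operatorname{vol}_G(X)\ge0,\qquad w(X)=\operatorname{vol}_F(X)-r(X)/\kappa.$$
Then (A) holds because $\kappa\le 1$. Of two disjoint sets, the set $X$ with the smaller volume in $F$ satisfies
$$\partial_G(X)\ge\partial_F(X)-r(X)\ge\kappa\operatorname{vol}_F(X)-r(X)=\kappa w(X),$$
so (B) holds too. Take $\varepsilon=2/3$ and let $S$ maximise $\Phi$. By (2), $G[S]$ is a $\frac\kappa3$-expander. By (1),
$$\tfrac23\,e_G(S)\ \ge\ 2e(F)-\frac{2d}{\kappa}-\tfrac43\,e(G)\ \ge\ \tfrac23\,e(F)-\frac{2d}{\kappa}.\qquad∎$$

### 3.3 The constant is optimal up to a factor of 2

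**Proposition 4.** *Let $0<\kappa\le1$ and $0<\alpha'<\alpha<1$, and put $\varepsilon=\frac{\alpha-\alpha'}{1-\alpha'}$. Theorem 1 holds with $\kappa'=\kappa\varepsilon/2$, and fails for every $\kappa'>\kappa\varepsilon$.*

*Proof.* We have $0<\varepsilon<1$ and $(\alpha-\varepsilon)/(1-\varepsilon)=\alpha'$, so the first claim follows from Theorem 2.

Now let $\kappa'>\kappa\varepsilon$. For a positive integer $a$, put
$$\ell=\Bigl\lfloor \frac a2\Bigl(\frac1\kappa-1\Bigr)\Bigr\rfloor,\qquad L=\Bigl\lfloor \frac a2\Bigl(\frac1{\kappa\varepsilon}-1\Bigr)\Bigr\rfloor,\qquad \rho=\frac{a+\ell}{a+L}.$$
Then $0\le\ell\le L$ and $a/(a+2\ell)\ge\kappa$. As $a\to\infty$,
$$\frac{a}{a+2L}\to\kappa\varepsilon<\kappa'\qquad\text{and}\qquad\rho\to\frac{\varepsilon(1+\kappa)}{1+\kappa\varepsilon}>\varepsilon.$$
Fix $a$ so large that $a/(a+2L)<\kappa'$ and $\rho>\varepsilon$.

Let $G$ have a centre $c$ and $n$ outer vertices. Each outer vertex carries $L$ loops and is joined to $c$ by $a$ parallel edges. The centre carries $N$ loops, where $N$ is the largest integer less than $\frac{\alpha'}{1-\alpha'}\,n(a+L)$. Thus $N<\alpha'e(G)$, and $N/e(G)\to\alpha'$ as $n\to\infty$.

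Obtain $H$ from $G$ by keeping only $\ell$ loops at each outer vertex. In any nontrivial cut of $H$, the side avoiding $c$ has boundary-to-volume ratio $a/(a+2\ell)\ge\kappa$. So $H$ is a $\kappa$-expander. Moreover, as $n\to\infty$,
$$\frac{e(H)}{e(G)}\to\alpha'+(1-\alpha')\rho>\alpha'+(1-\alpha')\varepsilon=\alpha.$$
Fix $n$ so large that $e(H)\ge\alpha e(G)$ and $N\ge L$.

Consider an induced subgraph of $G$ with at least $\alpha'e(G)$ edges. It has at least two vertices, because $L\le N<\alpha' e(G)$. If it avoids $c$, it consists of pairwise nonadjacent vertices with loops, so it is not a $\kappa'$-expander. If it contains $c$, take any outer vertex in it. That vertex has boundary $a$ and volume $a+2L$, while the rest of the subgraph has volume at least $a+2N\ge a+2L$. Since $a/(a+2L)<\kappa'$, the subgraph is again not a $\kappa'$-expander. ∎

## References

[1] D. Agassy, D. Dorfman and H. Kaplan, *Expander decomposition for non-uniform vertex measures*, arXiv:2510.23913.

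[2] R. Andersen and K. J. Lang, *An algorithm for improving graph partitions*, Proc. SODA 2008, 651–660.

[3] M. Krivelevich, *Finding and using expanders in locally sparse graphs*, SIAM J. Discrete Math. 32 (2018), 611–623.

[4] J. Li, D. Nanongkai, D. Panigrahi and T. Saranurak, *Near-linear time approximations for cut problems via fair cuts*, arXiv:2203.00751.

[5] T. Lions and B. Louf, *Large expander subgraphs in high genus triangulations*, arXiv:2602.14984.

[6] B. Louf, C. McDiarmid and F. Skerman, *Modularity and graph expansion*, arXiv:2312.07521.

[7] B. Louf and F. Skerman, *Finding large expanders in graphs: from topological minors to induced subgraphs*, Electron. J. Combin. 30(1) (2023), P1.17; arXiv:2012.15722.

[8] T. Saranurak and D. Wang, *Expander decomposition and pruning: faster, stronger, and simpler*, Proc. SODA 2019; arXiv:1812.08958.
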